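\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}
\renewcommand{\thethrm}{\Alph{thrm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jac}{\mathbf{r}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
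\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\into}{\hookrightarrow}

\title[Classification of $\mathrm{GL}_p(D)\times\mathrm{GL}_q(D)$-distinguished representations]
{Classification of $\mathrm{GL}_p(D)\times\mathrm{GL}_q(D)$-distinguished representations for $q\geq 2p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a central division algebra over a non-Archimedean local field of characteristic zero. For $q\geq 2p$, we show that the irreducible representations of $\GL_{p+q}(D)$ distinguished by $\GL_p(D)\times\GL_q(D)$ are exactly the theta lifts of the irreducible representations of $\GL_{2p}(D)$ with a Shalika period. This fails whenever $p\leq q<2p$. More generally, for all $p\leq q$ we determine the real unramified twists of the period for which this classification holds, and we prove multiplicity one for every such twist, critical or not. The case $p=1$ contains the recent theorems of Chen--Huang and Sharma. The proof combines a description of big theta lifts with a reduction of Shalika periods at a cuspidal character of multiplicity at most one.
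\end{abstract}

\maketitle

\section{Introduction}

A linear form on a representation of a group $G$ that is invariant under a subgroup $H$ realizes the representation in the functions on $H\backslash G$. When $H$ is a maximal Levi subgroup of a general linear group, such forms are known as linear periods. To our knowledge, the irreducible representations carrying a linear period have been determined in all ranks only when one of the two blocks has size one. Here we let both blocks be arbitrary, and we relate the problem to Shalika periods on a group that depends only on the smaller block.

Let $F$ be a non-Archimedean local field of characteristic zero, and let $D$ be a central division algebra of dimension $d^2$ over $F$. Put $G_n=\GL_n(D)$ and $\nu=|\Nrd|_F^{d}$. For $s\in\R$, consider the block-diagonal subgroup $H_{p,q}=G_p\times G_q$ of $G_{p+q}$ and its character
\[
\chi_s(\diag(g_1,g_2))=\nu(g_1)^s\nu(g_2)^{-s}.
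\]
A representation $\pi$ is $(H_{p,q},\chi_s)$-distinguished if $\Hom_{H_{p,q}}(\pi,\chi_s)\neq0$. We omit $\chi_s$ when $s=0$.

Uniqueness of linear periods was proved by Jacquet and Rallis \cite{JR} for $D=F$ and $s=0$, and twisted periods were studied by Chen and Sun \cite{CS}. Li, Lu, and Xiao \cite{LLX} recently proved uniqueness for all twists when $d\leq2$. For arbitrary $D$ and $s=0$, Anandavardhanan, Lu, Matringe, S\'echerre, and Yang \cite{ALMSY} proved it when $|p-q|\leq1$ and for unitary representations. When both blocks have size at least two, the available classifications concern special situations. Among them are standard modules with $|p-q|\leq 1$ \cite{ALMSY}, unitary representations with $p=q$ and $D=F$ \cite{Yang}, and the group $\GL_4(F)$ (see the introduction of \cite{DSV}).

For $p=1$ the problem is solved. The split case goes back to Prasad \cite{Pra} and Venketasubramanian \cite{Ven}. For quaternion algebras, Dagar, Sharma, and Verma \cite{DSV} conjectured the following statement, and Chen and Huang \cite{CH} proved it. Sharma \cite{Sharma} then treated all $D$ and all $s$, which also settled a conjecture of \cite{DS}. We write $\one_r$ for the trivial character of $G_r$ and $\times$ for normalized parabolic induction.

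\begin{theorem}[{\cite[Theorem A]{CH}, \cite[Corollary C]{Sharma}}]\label{thm:known}
For $n>2$, the irreducible $H_{1,n-1}$-distinguished representations of $G_n$ are $\one_n$ and the irreducible products $\one_{n-2}\times\tau$, with $\tau\in\Irr(G_2)$ infinite-dimensional and $H_{1,1}$-distinguished.
\end{theorem}

To state our results, fix a nontrivial character $\psi_F$ of $F$. The Shalika subgroup $S_p\subset G_{2p}$ and its character $\psi$ are given by
\[
S_p=\left\{\begin{pmatrix}g&0\\0&g\end{pmatrix}\begin{pmatrix}I_p&X\\0&I_p\end{pmatrix}:g\in G_p,\ X\in M_{p,p}(D)\right\},\qquad \psi=\psi_F(\Trd X).
\]
We put $\Sh(\tau)=\Hom_{S_p}(\tau,\psi)$ and say that $\tau$ is \emph{Shalika} if this space is nonzero. For $p\leq q$ and $\tau\in\Irr(G_{2p})$, let $\theta_s(\tau)\in\Irr(G_{p+q})$ be the representation whose Langlands data are the union of those of $\tau$ and those of the character $\nu^{-s}\one_{q-p}$. It equals $\nu^{-s}\one_{q-p}\times\tau$ whenever this product is irreducible. Finally, call $s$ \emph{critical} for $(p,q)$ if
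\[
2s\in\Z\qquad\text{and}\qquad \bigl|\,|2s|-(q-p)\bigr|<p .
\]

\begin{thrm}\label{thm:A}
Let $1\leq p\leq q$ and $s\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $s$ is not critical, then $\theta_s$ is a bijection from the irreducible Shalika representations of $G_{2p}$ onto the irreducible $(H_{p,q},\chi_s)$-distinguished representations of $G_{p+q}$.
\item If $s$ is critical, then $\theta_s$ is an injection from the first set into the second, and it is not surjective.
\end{enumerate}
In particular, for untwisted linear periods, $\theta_0$ is a bijection if and only if $q\geq2p$.
\end{thrm}

For $p=1$ and $s=0$, the condition $q\geq2p$ is the hypothesis $n>2$ of Theorem~\ref{thm:known}. The second result includes the critical values.

\begin{thrm}\label{thm:B}
Let $1\leq p\leq q$ and $s\in\R$, and let $\pi\in\Irr(G_{p+q})$ be $(H_{p,q},\chi_s)$-distinguished. Then
\[
\dim\Hom_{H_{p,q}}(\pi,\chi_s)=1,
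\]
and $\pi\simeq\theta_s(\tau)$ for a unique $\tau\in\Irr(G_{2p})$. The standard module of $\tau$ is Shalika, and $\tau$ is self-dual with symplectic Langlands parameter. If no Langlands segment of $\tau$ begins at $\nu^{-s+(q-p+1)/2}$ or ends at $\nu^{-s-(q-p+1)/2}$, then $\tau$ itself is Shalika.
\end{thrm}

The multiplicity statement is contained in \cite{LLX} for $d\leq2$, in \cite{Sharma} for $p=1$, and in \cite{ALMSY} for $s=0$ and $q\leq p+1$. Example~\ref{ex:p1} recovers Theorem~\ref{thm:known} and Sharma's twisted classification. Theorem~\ref{thm:A} uses the Shalika representations of $G_{2p}$ as parameters, as Theorem~\ref{thm:known} uses distinguished representations of $G_2$, and we do not list these parameters. For critical $s$ and $p\geq2$, we do not obtain a complete classification.

\subsection*{Outline of the proof}

A linear period of $\pi$ is the same as a Shalika period of its big theta lift $\Theta(\pi)$ to $G_{2p}$. For $p=q$ this comparison is due to Gan \cite{Gan}; see \cite{GG} for related computations of $L^2$-spectra. By a theorem of M\'inguez \cite{Min08}, the unique irreducible quotient of $\Theta(\theta_s(\tau))$ is $\tau$. This shows that $\theta_s$ takes Shalika representations to distinguished ones. The difficulty lies in the converse, since $\Theta(\pi)$ may be reducible and its Shalika period need not descend to $\tau$.

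We first show that $\Theta(\pi)$ is irreducible under the segment condition of Theorem~\ref{thm:B}. Fang, Sun, and Xue \cite{FSX} proved such a statement in equal rank, and Chen, Li, Long, Tang, and Zou \cite{CLLTZ} proved one for lifts to the larger group. We need the lift to the smaller group. For this we combine the rank filtration and its Fourier dual with an argument of Kang, Kashiwara, Kim, and Oh \cite{KKKO}, which was adapted to $p$-adic groups in \cite{LM18}. The results of Chan \cite{Chan} on the product functor and of Wu \cite{Wu} on the multiplicity of $\tau$ in $\Theta(\pi)$ are closely related. It follows that $\Theta(\pi)$ is always a quotient of the standard module of $\tau$, and this gives Theorem~\ref{thm:B}.

For Theorem~\ref{thm:A}, suppose that the cuspidal support of a self-dual representation contains $\nu^{c}$ at most once. We show that the characters $\nu^{\pm x}$ with $x\in c+\Z_{>0}$ can be removed in a canonical way, without changing whether the representation is Shalika. We call the result its core. When $s$ is not critical, the support of $\tau$ is too small to contain every character of the relevant interval twice, apart from one easy case. This provides a value of $c$ for which all constituents of $\Theta(\pi)$ have the same core. Hence $\tau$ is Shalika as soon as one of these constituents is.

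\subsection*{Organization of the paper}

Section~2 collects notation and the results that we quote. Section~3 describes the big theta lifts. Section~4 studies Shalika periods of standard modules and introduces cores. Section~5 proves the two theorems.

\section{Conventions and preliminaries}

With our normalization of $\nu$, an element $g\in G_n$ acts on $M_{n,m}(D)$ with modulus $\nu(g)^m$. The standard parabolic subgroup $P_{n_1,n_2}$ therefore has modulus character $\nu^{n_2}\otimes\nu^{-n_1}$. For quaternion algebras, our $\nu$ is the square of the character denoted $\nu$ in \cite{CH}, while $\chi_s$ is the same. The trivial representation of $G_0$ counts as Shalika.

\subsection{Representations of $G_n$}

Representations are smooth and complex, and $\Rep(G_n)$ denotes those of finite length. We write $\pi'\leq\pi$ if $\pi'$ is an irreducible constituent of $\pi$. The normalized Jacquet functors are denoted by $\jac_{n_1,\dots,n_t}$, or simply by $\jac$. Jacquet modules split as direct sums according to the cuspidal supports of the factors. We freely use the geometric lemma \cite{BZ}, Frobenius reciprocity, and Bernstein's second adjointness. If $\pi$ is irreducible, its exponent $e(\pi)$ is the real number for which $\nu^{-e(\pi)}\pi$ has unitary central character.

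A \emph{word} of $\pi$ is a sequence $(\rho_1,\dots,\rho_t)$ of cuspidal representations, called letters, with $\rho_1\otimes\dots\otimes\rho_t\leq\jac(\pi)$. The following facts are standard.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The words of $\pi_1\times\pi_2$ are the shuffles of a word of $\pi_1$ with a word of $\pi_2$.
\item\label{W2} An irreducible $\pi$ embeds in $\rho_1\times\dots\times\rho_t$ for each of its words. Thus neighbouring letters may be exchanged if their product is irreducible. We then say that they commute.
\item\label{W3} We have $\pi_1\otimes\dots\otimes\pi_t\leq\jac(\pi)$ if and only if $\pi_t^\vee\otimes\dots\otimes\pi_1^\vee\leq\jac(\pi^\vee)$.
\end{enumerate}

Let $\rho=\nu^x$, viewed as a character of $G_1$. Denote by $\eps_\rho(\pi)$ the largest number of consecutive letters $\rho$ at the beginning of a word of $\pi$, and by $\eps^*_\rho(\pi)$ the corresponding number at the end. By \ref{W3}, $\eps_{\rho^\vee}(\pi^\vee)=\eps^*_\rho(\pi)$. The product $\rho^{\times l}$ is the only irreducible representation with its cuspidal support. The next lemma is due to Jantzen \cite{Jan} and M\'inguez \cite{Min09}.

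\begin{lemma}\label{lem:derivative}
Let $\tau\in\Irr(G_n)$, $l=\eps^*_\rho(\tau)$, and $\sigma=\rho^{\times l}$. The summand of $\jac_{n-l,l}(\tau)$ whose second factor is supported on $\rho$ has the form $T\otimes\sigma$ with $T$ irreducible. Moreover, $\tau$ is a quotient of $\sigma\times T$, and it is the only constituent of this product with $\eps_\rho^*\geq l$.
\end{lemma}

\begin{proof}
Choose an irreducible quotient $T\otimes\sigma$ of the summand, so that $\tau\into T\times\sigma$. The maximality of $l$ gives $\eps_\rho^*(T)=0$. By the geometric lemma, the corresponding summand for $T\times\sigma$ is exactly $T\otimes\sigma$. This proves the first and last assertions. Second adjointness gives the remaining one.
\end{proof}

\subsection{Segments and multisegments}

We refer to \cite{Tadic,LM16} for this subsection. A segment $\Delta$ determines a representation $Z(\Delta)$ and an essentially square-integrable representation $L(\Delta)$. We write $[x,y]$ for the segment $\{\nu^x,\nu^{x+1},\dots,\nu^y\}$ of characters of $G_1$, and $[x]=[x,x]$. The only word of $Z([x,y])=\nu^{(x+y)/2}\one_{y-x+1}$ is $(\nu^x,\dots,\nu^y)$, and the only word of $L([x,y])$ is the reverse one.

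Let $\fm=\Delta_1+\dots+\Delta_t$ be a multisegment, ordered so that no segment precedes a later one. The standard module $\lambda(\fm)=L(\Delta_1)\times\dots\times L(\Delta_t)$ does not depend on the order, and it has a unique irreducible quotient $L(\fm)$. We call the $\Delta_i$ the segments of $L(\fm)$. For example, $Z([x,y])=L([x]+\dots+[y])$. We shall use the following facts.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} We have $L(\fm+\fn)\leq L(\fm)\times L(\fn)$ and $L(\fm)^\vee\simeq L(\fm^\vee)$. A product of representations $Z(\Delta_i)$ with pairwise unlinked segments is irreducible. So is a product of irreducible representations supported on distinct cuspidal lines.
\item\label{S2} The standard modules with a given cuspidal support have a common constituent. It is attached to the unique multisegment with this support whose segments are pairwise unlinked \cite[Theorem 5.3]{Tadic}.
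\item\label{S3} The product $Z(\Delta)\times L(\Delta')$ is irreducible unless $\Delta$ and $\Delta'$ are juxtaposed, that is, unless they are disjoint and their union is a segment \cite{BLM}.
\end{enumerate}

\subsection{Mirror images}\label{sec:mirror}

Let $w_n$ be the antidiagonal permutation matrix. The map $g\mapsto w_n\,{}^tg^{-1}w_n$ is an isomorphism from $\GL_n(D)$ onto $\GL_n(D^{\mathrm{op}})$. Transport of structure along it reverses products and words, and it changes $\nu$ into $\nu^{-1}$ and $[x,y]$ into $[-y,-x]$. It preserves standard modules. Up to conjugation, it also preserves $(S_p,\psi)$ and changes $(H_{p,q},\chi_s)$ into $(H_{p,q},\chi_{-s})$. Since $D$ is arbitrary, each statement proved below implies a second one, which we call its \emph{mirror image}.

\subsection{Results about distinction}

We need two facts about linear periods.
\begin{enumerate}[label=(P\arabic*)]
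\item\label{P1} Let $\mu\in\Irr(G_{2p})$ be tempered and $H_{p,p}$-distinguished. Then $\dim\Hom_{H_{p,p}}(\mu,\one)=1$, and the Langlands parameter of $\mu$ is symplectic \cite[Theorem 1.1]{ALMSY}. In particular, $\mu$ is self-dual.
\item\label{P2} Let $p_i,q_i\geq0$ and $k_i=q_i-p_i$. If $\pi_1$ is $(H_{p_1,q_1},\chi_{s-k_2/2})$-distinguished and $\pi_2$ is $(H_{p_2,q_2},\chi_{s+k_1/2})$-distinguished, then $\pi_1\times\pi_2$ is $(H_{p_1+p_2,q_1+q_2},\chi_s)$-distinguished.
\end{enumerate}
Property \ref{P2} is the usual closed-orbit construction. Write $H=H_{p_1+p_2,q_1+q_2}$, and restrict functions to the closed $H$-orbit on which the inducing parabolic subgroup $P$ meets $H$ in $P_{p_1,p_2}\times P_{q_1,q_2}$. The character $\delta_P^{1/2}\delta_{P\cap H}^{-1}$ equals $\chi_{k_2/2}\otimes\chi_{-k_1/2}$ on $H_{p_1,q_1}\times H_{p_2,q_2}$, so the period is obtained by integrating over this orbit.

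\section{Big theta lifts}

In this section we translate linear periods into Shalika periods of big theta lifts, and we describe these lifts. Fix an integer $k\geq0$ and a real number $s$, and put
\[
a=-s-\tfrac{k-1}{2},\qquad b=-s+\tfrac{k-1}{2},\qquad \fk=[a]+\dots+[b].
\]
Thus $\kappa=\nu^{-s}\one_k$ equals $Z([a,b])=L(\fk)$. We write $\theta=\theta_s$, so that $\theta(L(\fm))=L(\fm+\fk)$.

\subsection{Linear periods as Shalika periods}

For $m\geq0$ and $n=m+k$, let $\omega=\omega_m$ be the representation of $G_m\times G_n$ on the Schwartz space $\cS(M_{m,n}(D))$ given by
\[
(\omega(h,g)\phi)(x)=\nu(h)^{-s-n/2}\,\nu(g)^{s+m/2}\,\phi(h^{-1}xg).
\]
For $\Pi\in\Rep(G_n)$, set $\Theta(\Pi)=(\omega\otimes\Pi)_{G_n}$. This is a representation of $G_m$, and $\Theta$ is right exact.

Under the isomorphism of Section~\ref{sec:mirror} and transposition of $x$, the representation $\omega$ becomes a representation on $\cS(M_{n,m}(D^{\mathrm{op}}))$. The Fourier transform identifies the latter with the representation $\omega$ attached to $D^{\mathrm{op}}$ and $-s$. Hence statements about $\Theta$ also have mirror images, in which $[a,b]$ becomes $[-b,-a]$.

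After twisting and taking contragredients, Howe duality for this pair reads as follows.

\begin{theorem}[{M\'inguez \cite[Th\'eor\`eme 1]{Min08}}]\label{thm:howe}
Let $\pi\in\Irr(G_n)$ and $\tau\in\Irr(G_m)$. The space $\Hom_{G_m}(\Theta(\pi),\tau)$ has dimension one if $\pi\simeq\theta(\tau)$, and it is zero otherwise.
\end{theorem}

The next computation follows Gan's treatment of the case $p=q$ in \cite{Gan}.

\begin{proposition}\label{prop:period}
Let $m=2p$ and $k=q-p$. For $\Pi\in\Rep(G_{p+q})$, we have
\[
\Hom_{H_{p,q}}(\Pi,\chi_s)\simeq\Sh(\Theta(\Pi)).
\]
In particular, $\Sh(\tau)$ embeds in $\Hom_{H_{p,q}}(\theta(\tau),\chi_s)$ for every $\tau\in\Irr(G_{2p})$.
\end{proposition}

\begin{proof}
Split $x$ into its upper and lower halves $x_1,x_2\in M_{p,n}(D)$, and set
\[
\widehat\phi(y,x_2)=\int\phi(x_1,x_2)\,\psi_F(\Trd(x_1y))\,dx_1,\qquad y\in M_{n,p}(D).
\]
The element of the unipotent radical $N$ of $S_p$ attached to $X$ multiplies $\widehat\phi$ by $\psi_F(\Trd(Xx_2y))$. The pair $(\diag(h,h),g)$ sends $\widehat\phi$ to
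\[
(y,x_2)\longmapsto\nu(h)^{-2s}\nu(g)^s\,\widehat\phi(g^{-1}yh,\,h^{-1}x_2g).
\]
Hence $\omega_{N,\psi}$ is the Schwartz space of the set $\{(y,x_2):x_2y=I_p\}$. The group $G_p\times G_n$ acts transitively on this set. The stabilizer of the point $x_2={}^ty=(I_p\ \ 0)$ consists of the pairs $(h,\diag(h,g_2))$. It is isomorphic to $H_{p,q}$ and acts by $\chi_s^{-1}$. Therefore
\[
\Theta(\Pi)_{S_p,\psi}\simeq(\omega_{N,\psi}\otimes\Pi)_{G_p\times G_n}\simeq(\chi_s^{-1}\otimes\Pi)_{H_{p,q}}.
\]
Taking linear duals gives the isomorphism. The last assertion follows because $\tau$ is a quotient of $\Theta(\theta(\tau))$.
\end{proof}

\subsection{Two filtrations}

The following lemmas are forms of the rank filtration and of Kudla's filtration; see \cite{Min08}. We include the computations because we need the exact characters.

\begin{lemma}\label{lem:rank}
Let $\Pi\in\Rep(G_n)$. For $0\leq i\leq m$, let $Z([a-i,b])\otimes\Pi_i$ be the largest quotient of $\jac_{k+i,m-i}(\Pi)$ on which $G_{k+i}$ acts by the character $Z([a-i,b])$. Then $\Theta(\Pi)$ has a filtration whose graded pieces are quotients of
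\[
\Pi_i\times Z([a-i,a-1]),\qquad 0\leq i\leq m.
\]
In particular, $\Theta(\Pi)$ has finite length.
\end{lemma}

\begin{proof}
Filter $\omega$ by the rank of $x$. The matrices of rank $m-i$ are the translates of the matrices $\left(\begin{smallmatrix}0&t\\0&0\end{smallmatrix}\right)$ with $t\in G_{m-i}$. The stabilizer of this set is $P_{m-i,i}\times P_{k+i,m-i}$. So the corresponding graded piece is the normalized induction of $\cS(G_{m-i})$, on which $G_i$ and $G_{k+i}$ act by
\[
\nu^{-s-(k+i)/2}=Z([a-i,a-1])\qquad\text{and}\qquad \nu^{s+i/2}=Z([a-i,b])^\vee .
\]
The two copies of $G_{m-i}$ act by translations, twisted by the mutually inverse characters $\nu^{\mp(s+(n+i)/2)}$. This action is isomorphic to the regular representation. Now tensor with $\Pi$ and take $G_n$-coinvariants.
\end{proof}

\begin{lemma}\label{lem:kudla}
Let $\sigma\in\Rep(G_l)$ and $\Pi\in\Rep(G_{n-l})$, with $l\leq m$. If $\nu^b$ occurs in no word of $\sigma$, then $\Theta(\sigma\times\Pi)$ is a quotient of $\sigma\times\Theta(\Pi)$. If $\nu^a$ occurs in no word of $\sigma$, then $\Theta(\Pi\times\sigma)$ is a quotient of $\Theta(\Pi)\times\sigma$.
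\end{lemma}

\begin{proof}
The second assertion is the mirror image of the first. We have
\[
\Theta(\sigma\times\Pi)\simeq(\jac_{l,n-l}(\omega)\otimes\sigma\otimes\Pi)_{G_l\times G_{n-l}}.
\]
Filter $\omega$ by the rank $l-i$ of the first $l$ columns of $x$. As a representation of $G_l$, the $i$th piece of the Jacquet module is induced from $P_{i,l-i}$. The inducing space is built from functions on matrices whose first $i$ columns vanish. After normalization, $G_i$ acts on it by
\[
\nu^{s+m/2-(n-i)/2}=Z([b-i+1,b])^\vee .
\]
By the hypothesis on $\sigma$, the pieces with $i\geq1$ contribute nothing.

The piece with $i=0$ is induced from $P_{l,m-l}\subset G_m$, from the functions on the matrices $\left(\begin{smallmatrix}t&y\\0&x'\end{smallmatrix}\right)$ with $t\in G_l$. Passing to the Jacquet module amounts to integrating over $y$. After normalization, the inducing space becomes $\cS(G_l)\otimes\omega_{m-l}$. The two copies of $G_l$ act by translations, twisted by the mutually inverse characters $\nu^{\mp(s-(k-l)/2)}$. This piece contributes $\sigma\times\Theta(\Pi)$.
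\end{proof}

\subsection{Irreducible big theta lifts}

Call an irreducible representation \emph{detached} if none of its segments has the form $[b+1,y]$ or $[x,a-1]$. This is the condition in the last sentence of Theorem~\ref{thm:B}. Note that $\tau$ is detached if and only if $\theta(\tau)$ is.

Every multisegment decomposes as
\begin{equation}\label{eq:split}
\fm=\fm_++\fm_0+\fm_- ,
\end{equation}
where $\fm_+$ consists of the segments $[x,y]$ with $x\in b+\Z_{>0}$, and $\fm_-$ of those with $y\in a-\Z_{>0}$. No segment of one of the three parts precedes a segment of a later part. Hence $\lambda(\fm)\simeq\lambda(\fm_+)\times\lambda(\fm_0)\times\lambda(\fm_-)$.

\begin{lemma}\label{lem:words}
The multisegment $\fm$ contains a segment $[b+1,y]$ if and only if some word of $L(\fm)$ has a final part that contains $\nu^{b+1}$ and consists of letters $\nu^x$ with $x\in b+\Z_{>0}$.
\end{lemma}

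\begin{proof}
The representation $L(\fm)$ is a quotient of $\lambda(\fm_+)\times\lambda(\fm_0+\fm_-)$. By second adjointness, it has a word ending with all the letters of $\fm_+$. This proves one implication.

Conversely, by \ref{W1}, a final part of a word of $\lambda(\fm)$ is a shuffle of final parts of the words of the $L(\Delta)$ with $\Delta\in\fm$. These words are decreasing. A final part of one of them that contains $\nu^{b+1}$ but not $\nu^b$ must come from a segment beginning at $\nu^{b+1}$.
\end{proof}

Assume for the moment that $k\geq1$. For a nonzero $X\in\Rep(G_m)$, let
\[
J_X(z):\nu^z\kappa\times X\longrightarrow X\times\nu^z\kappa
\]
be the standard intertwining operator \cite[\S IV.1]{Wal}. It is meromorphic in $z$, not identically zero, and functorial in $X$. It also satisfies $J_{X\times Y}=(X\times J_Y)\circ(J_X\times Y)$. Let $o(X)$ be the order of its pole at $z=0$, and let $R_X\neq0$ be its leading coefficient there. We record two consequences.
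\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} If $R_X$ is bijective, then $o(X\times Y)=o(X)+o(Y)$ and $R_{X\times Y}=(X\times R_Y)\circ(R_X\times Y)$.
\item\label{R2} If $R_X$ is bijective and $X'$ is a nonzero subquotient of $X$, then $o(X')=o(X)$ and $R_{X'}$ is bijective.
\end{enumerate}
For \ref{R2}, note that $\kappa\times X'$ and $X'\times\kappa$ have the same length. Hence $R_X$ induces a bijection for every subrepresentation of $X$, and then for every subquotient. Since $\kappa\times\kappa$ is irreducible, $R_\kappa$ is a nonzero scalar.

The proof of the next lemma is the argument of \cite{KKKO}; compare \cite[Section 2]{LM18}.

\begin{lemma}\label{lem:lattice}
If $R_X$ is bijective, then every subrepresentation of $\kappa\times X$ has the form $\kappa\times X'$ with $X'\subset X$.
\end{lemma}

\begin{proof}
Let $Y\subset\kappa\times X$ be a nonzero subrepresentation, and put $Y'=R_X(Y)\subset X\times\kappa$. By \ref{R1}, the operator $R_{\kappa\times X}$ is a nonzero multiple of $\kappa\times R_X$. By functoriality, it maps $\kappa\times Y$ into $Y\times\kappa$. Thus
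\[
\kappa\times Y'\subset Y\times\kappa\qquad\text{inside }\kappa\times X\times\kappa.
\]
Put $X'=\{f(1):f\in Y'\}$. This is a subrepresentation of $X$, and $Y'\subset X'\times\kappa$.

Restriction of functions to the upper left block $G_{k+m}$, multiplied by $\nu^{-k/2}$, maps $\kappa\times X\times\kappa$ to $\kappa\times X$. It takes $Y\times\kappa$ into $Y$. It takes $\kappa\times Y'$ onto $\kappa\times X'$, because the $G_{k+m}$-orbit of the base point of $P_{k,m+k}\backslash G_{m+2k}$ is closed and evaluation $Y'\to X'$ is surjective. Hence $\kappa\times X'\subset Y$. On the other hand, $Y\simeq Y'\subset X'\times\kappa$, so the length of $Y$ is at most that of $\kappa\times X'$.
\end{proof}

\begin{proposition}\label{prop:irreducible}
Let $k\geq0$, and let $\tau\in\Irr(G_m)$ be detached. Then $\theta(\tau)\simeq\kappa\times\tau$ and $\Theta(\theta(\tau))\simeq\tau$.
\end{proposition}

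\begin{proof}
Put $\pi=\theta(\tau)$. By the mirror image of Lemma~\ref{lem:words}, no word of $\pi$ begins with $(\nu^{a-i},\dots,\nu^{a-1})$ for $i\geq1$. So only $i=0$ contributes in Lemma~\ref{lem:rank}, and we obtain a surjection
\begin{equation}\label{eq:open}
\jac_{k,m}(\pi)\twoheadrightarrow\kappa\otimes\Theta(\pi).
\end{equation}
This proves the proposition for $k=0$. Assume $k\geq1$.

\smallskip
\noindent\emph{The constituents of $\Theta(\pi)$ are detached.}
By \eqref{eq:open}, every word of $\Theta(\pi)$ is a final part of a word of $\pi$. By the mirror image of \eqref{eq:open}, it is also an initial part of a word of $\pi$. The claim follows from Lemma~\ref{lem:words} and its mirror image.

\smallskip
\noindent\emph{Orders of poles.}
Let $L(\fm)$ be detached. By \ref{S3}, the product $\kappa\times L(\Delta)$ is irreducible for every $\Delta\in\fm$, so $R_{L(\Delta)}$ is bijective. By \ref{R1}, so is $R_{\lambda(\fm)}$. By \ref{R2} and Lemma~\ref{lem:lattice}, the product $\kappa\times L(\fm)$ is irreducible. In particular, $\pi\simeq\kappa\times\tau$. Moreover, \ref{R2} and \ref{S2} show that $o(L(\fm))$ takes the same value for all detached representations with a given cuspidal support.

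\smallskip
\noindent\emph{Irreducibility.}
By Theorem~\ref{thm:howe}, the cosocle of $\Theta(\pi)$ is $\tau$. If $\Theta(\pi)$ were reducible, it would have a quotient $E$ that is a nonsplit extension
\[
0\longrightarrow\tau'\longrightarrow E\longrightarrow\tau\longrightarrow0
\]
with $\tau'$ irreducible. Then $\tau'$ is detached and has the same cuspidal support as $\tau$. Hence $o(\tau')=o(\tau)$.

By \eqref{eq:open} and Frobenius reciprocity, there is a map $\pi\to\kappa\times E$ whose composite with $\kappa\times E\to\kappa\times\tau$ is nonzero. Thus $\kappa\times E$ is the direct sum of $\kappa\times\tau'$ and a subrepresentation $Y\simeq\kappa\times\tau$. Functoriality and \ref{R1} give
\[
o(\kappa)+o(E)=o(\kappa\times E)=\max\{o(\kappa\times\tau'),o(\kappa\times\tau)\}=o(\kappa)+o(\tau).
\]
So $R_E$ induces the bijections $R_{\tau'}$ and $R_\tau$, and is itself bijective. By Lemma~\ref{lem:lattice}, $Y=\kappa\times E'$ for some $E'\subset E$. This $E'$ is a complement to $\tau'$, which is a contradiction.
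\end{proof}

We can now describe the lift in general.

\begin{proposition}\label{prop:structure}
Let $\tau=L(\fm)$, with $\fm$ decomposed as in \eqref{eq:split}. Then $\Theta(\theta(\tau))$ is a quotient of
\[
\lambda(\fm_+)\times L(\fm_0)\times\lambda(\fm_-),
\]
and hence of the standard module $\lambda(\fm)$.
\end{proposition}

\begin{proof}
The middle part of $\fm+\fk$ is $\fm_0+\fk$. So $\lambda(\fm_+)\times\theta(L(\fm_0))\times\lambda(\fm_-)$ is a nonzero quotient of $\lambda(\fm+\fk)$, and therefore it surjects onto $\theta(\tau)$. The letter $\nu^b$ does not occur in $\fm_+$, and $\nu^a$ does not occur in $\fm_-$. By right exactness and Lemma~\ref{lem:kudla}, $\Theta(\theta(\tau))$ is a quotient of
\[
\lambda(\fm_+)\times\Theta(\theta(L(\fm_0)))\times\lambda(\fm_-).
\]
Since $L(\fm_0)$ is detached, Proposition~\ref{prop:irreducible} identifies the middle factor.
\end{proof}

\section{Shalika periods of induced representations}

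In this section we compute the Shalika periods of certain products. We apply the result first to standard modules and then to cores.

\subsection{The orbit computation}

For $D=F$, the orbits used below appear in \cite{Mat,HV}.

\begin{lemma}\label{lem:orbit}
Let $\sigma\in\Rep(G_l)$ and $T\in\Rep(G_{2p-l})$.
\begin{enumerate}[label=(\roman*)]
\item Assume that $e(\sigma_1)\neq0$ whenever $\sigma_1\otimes\sigma_2\leq\jac_{2i,l-2i}(\sigma)$ with $i\geq1$. Then $\Sh(\sigma\times T)=0$ if $l>p$, and otherwise
\[
\Sh(\sigma\times T)\simeq\Hom_{G_l\times S_{p-l}}\bigl(\jac_{l,2p-2l}(T),\,\sigma^\vee\otimes\psi\bigr).
\]
\item If $\sigma$ and $T$ are characters and $l\neq p$, then $\Sh(\sigma\times T)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=D^p\oplus D^p$, and let $N$ be the unipotent radical of $S_p$. Every $l$-dimensional subspace of $V$ is $N$-conjugate to one of the form $W=W_1\oplus W_2$, with $W_1,W_2\subset D^p$. Thus $S_p$ has finitely many orbits on these subspaces. The stabilizer $Q$ of $W$ in $S_p$ consists of the pairs $(g,X)$ such that $g$ preserves $W_1$ and $W_2$, and $XW_2\subset W_1$.

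Let $P$ be the stabilizer of $W$ in $G_{2p}$. The orbits give a filtration of $\sigma\times T$. By Shapiro's lemma, the $S_p$-homology of the piece attached to $W$, twisted by $\psi^{-1}$, is the $Q$-homology of
\[
Y=\delta_P^{1/2}\delta_Q^{-1}\psi^{-1}\otimes\sigma\otimes T .
\]
Here $Q$ acts on $\sigma$ through $\GL(W)$ and on $T$ through $\GL(V/W)$.

In case (ii), the group $N\cap Q$ acts on $Y$ by $\psi^{-1}$. This character is nontrivial unless $W_1=0$ and $W_2=D^p$, which forces $l=p$. This proves (ii). For (i), we show that $Y$ has no homology in any degree if $W_1\neq0$.

\smallskip
\noindent\emph{The case $W_1\not\subset W_2$.}
The elements of $N$ with $XW_2=0$ and $XD^p\subset W_1$ act trivially on $W$ and on $V/W$. The character $\psi$ is nontrivial on this group. Hence the coinvariants of $Y$ under the unipotent radical $Q_u$ vanish, and so does the homology.

\smallskip
\noindent\emph{The case $0\neq W_1\subset W_2$.}
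Write $D^p=W_1\oplus B\oplus C$ with $W_2=W_1\oplus B$, and put $i=\dim W_1$. Consider the subgroup of $Q_u$ on which both $g-1$ and $X$ lie in $\Hom(B,W_1)$. It acts trivially on $V/W$, and $\psi$ is trivial on it. Its image in $\GL(W)$ is the unipotent radical of the stabilizer of $W_1\oplus W_1$. So $Y_{Q_u}$ is a quotient of a twist of $\jac_{2i,l-2i}(\sigma)\otimes T$.

For $t\in F^\times$, let $z_t\in Q$ be given by $X=0$, by $g=t$ on $W_1$, and by $g=1$ on $B\oplus C$. This element is central in $Q/Q_u$ and acts trivially on $V/W$. Viewing $t$ in $G_1$, we have
\[
\delta_P^{1/2}(z_t)=\nu(t)^{i(2p-l)},\qquad \delta_{P_{2i,l-2i}}^{1/2}(z_t)=\nu(t)^{i(l-2i)},\qquad \delta_Q(z_t)=\nu(t)^{2i(p-i)}.
\]
These factors cancel, so $z_t$ acts through the centre of $G_{2i}$ on $\jac_{2i,l-2i}(\sigma)$. By hypothesis, $1$ is not among its eigenvalues when $|t|\neq1$. Hence the homology vanishes again.

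\smallskip
\noindent\emph{The case $W_1=0$.}
This case occurs only if $l\leq p$, and it gives a single orbit. The group $Q$ maps isomorphically onto the group of matrices $\left(\begin{smallmatrix}g_1&*\\0&h\end{smallmatrix}\right)$ in $\GL(V/W)$, with $g_1\in G_l$ and $h\in S_{p-l}$. Such an element acts on $W$ by $g_1$, and $\psi$ takes the value $\psi(h)$ on it. The characters $\delta_P^{1/2}$, $\delta_{P_{l,2p-2l}}^{1/2}$, and $\delta_Q^{1/2}$ all take the value $\nu(g_1)^{p-l}\nu(h)^{-l/2}$. So the linear dual of $Y_Q$ is the space displayed in (i).
\end{proof}

\subsection{Standard modules}

The standard modules with a Shalika period are classified in \cite[Theorem 3.20]{ALMSY}. We need the necessary condition together with uniqueness, and we prove both at once.

\begin{proposition}\label{prop:standard}
If a standard module $\lambda(\fm)$ of $G_{2p}$ is Shalika, then $\dim\Sh(\lambda(\fm))=1$, and $L(\fm)$ is self-dual with symplectic Langlands parameter. In particular, every irreducible Shalika representation is self-dual.
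\end{proposition}

\begin{proof}
Write $\lambda(\fm)=\mu_1\times\dots\times\mu_t$, where the $\mu_i$ are irreducible and essentially tempered, with exponents $e_1>\dots>e_t$. Let $l_i$ be the degree of $\mu_i$, that is, $\mu_i\in\Irr(G_{l_i})$. We use induction on $t$, the case $t=0$ being trivial. A Shalika period forces the central character to be trivial.

If $t=1$, then $\mu_1$ is tempered. Proposition~\ref{prop:period}, with $p=q$ and $s=0$, embeds $\Sh(\mu_1)$ in $\Hom_{H_{p,p}}(\mu_1,\one)$. The assertions follow from \ref{P1}.

Let $t\geq2$, so that $e_1>0>e_t$. By Casselman's criterion, $e(\sigma_1)\geq e_i$ whenever $\sigma_1\otimes\sigma_2\leq\jac(\mu_i)$. So Lemma~\ref{lem:orbit}(i) applies with $\sigma=\mu_1$ and $T=\mu_2\times\dots\times\mu_t$. It shows that $\jac_{l_1,2p-2l_1}(T)$ has a constituent whose first factor is $\mu_1^\vee$, of exponent $-e_1$.

In the geometric lemma for $T$, the first factor has exponent at least $e_t$. Equality is possible only if this factor comes entirely from $\mu_t$. Thus $-e_1\geq e_t$, and equality implies $l_1\leq l_t$. The mirror image of this statement says that $e_t\geq-e_1$, and that equality implies $l_t\leq l_1$. Hence $e_t=-e_1$ and $l_t=l_1$. Only the piece $\mu_t\otimes(\mu_2\times\dots\times\mu_{t-1})$ of the geometric lemma can contribute, so
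\[
\dim\Sh(\lambda(\fm))\leq\dim\Hom(\mu_t,\mu_1^\vee)\cdot\dim\Sh(\mu_2\times\dots\times\mu_{t-1}).
\]
It follows that $\mu_t\simeq\mu_1^\vee$, and the induction hypothesis applies to the middle product. The direct sum of a parameter and its dual is symplectic, so the induction is complete. For the last assertion, pull a Shalika period back to the standard module.
\end{proof}

\subsection{Cores}

Fix $c\in\frac12\Z_{\geq0}$, and put
\[
O_+=\{\nu^x:x\in c+\Z_{>0}\},\qquad O_-=\{\nu^{-x}:x\in c+\Z_{>0}\}.
\]
Call an irreducible representation \emph{thin} if each of $\nu^c$ and $\nu^{-c}$ occurs at most once in its cuspidal support. A letter of $O_\pm$ commutes with every letter outside $O_\pm$, except possibly $\nu^{\pm c}$.

\begin{lemma}\label{lem:core}
Let $O$ be one of $O_+$, $O_-$, and $O_+\cup O_-$, and let $\tau$ be irreducible and thin.
\begin{enumerate}[label=(\roman*)]
\item There is a word of $\tau$ in which the letters outside $O$ are consecutive.
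\item There is a unique irreducible representation $\tau^O$, with support disjoint from $O$, such that $\tau\leq\sigma\times\tau^O$ for some $\sigma$ supported in $O$.
\item Let $\eta$ be irreducible and let $\sigma$ be supported in $O$. If $\tau\leq\sigma\times\eta$, or if $\sigma\otimes\eta\leq\jac(\tau)$, then $\eta^O\simeq\tau^O$.
\item If $O=O_\pm$ and $\rho\in O_\mp$, then $\eps_\rho(\tau)=\eps_\rho(\tau^O)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take any word of $\tau$. Call a letter of $O\cap O_\pm$ \emph{early} if it stands before $\nu^{\pm c}$ or if $\nu^{\pm c}$ does not occur. Call it \emph{late} otherwise. Move the early letters to the front and the late letters to the back, keeping the order within each of the three groups. No letter of $O\cap O_\pm$ passes $\nu^{\pm c}$ or another letter of $O_\pm$. So only commuting letters are exchanged, and \ref{W2} applies.

(ii) By \ref{W2}, $\tau$ is a constituent of the product of its letters. Choosing a suitable constituent of the product of the letters outside $O$ gives existence. By (i), some Jacquet module of $\tau$ has a constituent
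\begin{equation}\label{eq:core}
\sigma_1\otimes\tau_0\otimes\sigma_2,
\end{equation}
where $\sigma_1$ and $\sigma_2$ are supported in $O$ and $\tau_0$ is supported outside $O$. The geometric lemma for $\sigma\times\tau^O$ forces $\tau_0\simeq\tau^O$. This proves uniqueness.

(iii) In both cases $\eta$ is thin. In the first case, $\tau\leq\sigma\times\sigma'\times\eta^O$ with $\sigma'$ supported in $O$. In the second case, apply the geometric lemma to $\tau\leq\sigma''\times\tau^O$. The factor $\sigma$ can receive no letter of $\tau^O$, so $\eta\leq\sigma'\times\tau^O$ with $\sigma'$ supported in $O$. In both cases we conclude by uniqueness.

(iv) By (ii) and \ref{W1}, we have $\eps_\rho(\tau)\leq\eps_\rho(\tau^O)$. For the reverse inequality, use \eqref{eq:core}. The letters $\rho$ at the beginning of a word of $\tau^O$ commute with all letters of $\sigma_1$, so they can be moved to the front.
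\end{proof}

For $O=O_+\cup O_-$, we write $\tau^\circ=\tau^O$ and call it the \emph{core} of $\tau$.

\begin{proposition}\label{prop:core}
Let $\tau\in\Irr(G_{2p})$ be thin and self-dual. Then $\tau$ is Shalika if and only if $\tau^\circ$ is Shalika.
\end{proposition}

\begin{proof}
We use induction on the number of letters of $\tau$ in $O_+\cup O_-$. If there are none, then $\tau=\tau^\circ$. Otherwise, Lemma~\ref{lem:core}(i) and self-duality provide $\rho\in O_+\cup O_-$ with
\[
l=\eps^*_\rho(\tau)=\eps_{\rho^\vee}(\tau)\geq1.
\]
Put $\sigma=\rho^{\times l}$, and let $T$ be as in Lemma~\ref{lem:derivative}.

\smallskip
\noindent\emph{The representation $\tau$ is Shalika if and only if $\sigma\times T$ is.}
One implication holds because $\tau$ is a quotient of $\sigma\times T$. For the other, let $O$ be whichever of $O_+$ and $O_-$ contains $\rho$. By Lemma~\ref{lem:core}(iii), every constituent $\tau'$ of $\sigma\times T$ satisfies $(\tau')^O\simeq T^O\simeq\tau^O$. By Lemma~\ref{lem:core}(iv),
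\begin{equation}\label{eq:eps}
\eps_{\rho^\vee}(\tau')=\eps_{\rho^\vee}(T)=\eps_{\rho^\vee}(\tau)=l.
\end{equation}
If $\sigma\times T$ is Shalika, then so is some constituent $\tau'$. It is self-dual by Proposition~\ref{prop:standard}, so \eqref{eq:eps} gives $\eps_\rho^*(\tau')=l$. By Lemma~\ref{lem:derivative}, $\tau'\simeq\tau$.

\smallskip
\noindent\emph{Reduction to a smaller group.}
By \eqref{eq:eps} and the mirror image of Lemma~\ref{lem:derivative}, the summand of $\jac_{l,2p-2l}(T)$ whose first factor is supported on $\rho^\vee$ is $\sigma^\vee\otimes\tau_1$, with $\tau_1$ irreducible. Since $e(\rho)\neq0$, Lemma~\ref{lem:orbit}(i) gives
\[
\Sh(\sigma\times T)\simeq\Sh(\tau_1).
\]
The only constituent of $\jac_{l,2p-2l,l}(\tau)$ with outer factors $\sigma^\vee$ and $\sigma$ is $\sigma^\vee\otimes\tau_1\otimes\sigma$. By \ref{W3} and the self-duality of $\tau$, it follows that $\tau_1$ is self-dual. Finally, $\tau_1$ is thin, and $\tau_1^\circ\simeq T^\circ\simeq\tau^\circ$ by Lemma~\ref{lem:core}(iii). The induction hypothesis for $\tau_1$ completes the proof.
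\end{proof}

\section{Proof of the main theorems}

We now take $m=2p$ and $k=q-p$, and keep the notation $a,b,\kappa$ of Section~3.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Proposition~\ref{prop:period}, the representation $\Theta(\pi)$ is Shalika, and in particular nonzero. It has finite length, so Theorem~\ref{thm:howe} gives $\pi\simeq\theta(\tau)$ for some $\tau=L(\fm)$. The multisegment of $\pi$ is $\fm+\fk$, so $\tau$ is unique. Proposition~\ref{prop:structure} gives
\[
\Hom_{H_{p,q}}(\pi,\chi_s)\simeq\Sh(\Theta(\pi))\into\Sh(\lambda(\fm)).
\]
All assertions but the last now follow from Proposition~\ref{prop:standard}. The last one follows from Proposition~\ref{prop:irreducible}.
\end{proof}

By Proposition~\ref{prop:period}, the injective map $\theta_s$ takes irreducible Shalika representations to distinguished ones, for every $s$. To prove Theorem~\ref{thm:A}, it remains to decide when it is surjective. By passing to mirror images, we may assume $s\geq0$. When $2s\in\Z$, we put
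\[
j=|2s-k|,\qquad h=\tfrac j2,\qquad u=a-\tfrac12=-s-\tfrac k2,\qquad v=b+\tfrac12=-s+\tfrac k2 .
\]
Then $v=\pm h$ and $u\in-h-\Z_{\geq0}$, and $s$ is critical if and only if $j<p$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(i)]
Let $\pi\in\Irr(G_{p+q})$ be distinguished. By Theorem~\ref{thm:B}, we have $\pi\simeq\theta(\tau)$ with $\tau=L(\fm)$ self-dual. Choose a Shalika constituent $\tau'$ of $\Theta(\pi)$. It is self-dual by Proposition~\ref{prop:standard}. By Proposition~\ref{prop:structure},
\begin{equation}\label{eq:both}
\tau,\ \tau'\leq\lambda(\fm_+)\times L(\fm_0)\times\lambda(\fm_-).
\end{equation}
In particular, $\tau$ and $\tau'$ have the same cuspidal support. We must show that $\tau$ is Shalika.

\smallskip
\noindent\emph{First case: $2s\notin\Z$.}
The cuspidal line $\ell$ of $\nu^a$ is different from $\ell^\vee$, and it supports $\fm_+$ and $\fm_-$. By \eqref{eq:both} and \ref{S1}, the representations $\tau$ and $\tau'$ have the same segments outside $\ell$. By self-duality, their segments on $\ell$ are the duals of those on $\ell^\vee$. Hence $\tau\simeq\tau'$.

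\smallskip
In the remaining cases, $2s\in\Z$ and $j\geq p$. Consider the set of $j$ letters
\[
I=\{\nu^x:x\in a+\Z,\ |x|<h\}.
\]
If $v=h$, then $I\subset[a,b]$. If $v=-h$, then $I$ contains no letter $\nu^x$ with $x\leq b$. By Lemma~\ref{lem:rank}, there are an integer $i\geq0$ and an irreducible $\eta$ such that
\begin{equation}\label{eq:eta}
\tau'\leq\eta\times Z([a-i,a-1]),\qquad Z([a-i,b])\otimes\eta\leq\jac(\pi).
\end{equation}

\smallskip
\noindent\emph{Second case: every letter of $I$ occurs at least twice in the support of $\tau$.}
Since $2j\geq2p$, the support of $\tau$ is then contained in $I$. If $v=h$, then $\tau$ is detached, and it is Shalika by Theorem~\ref{thm:B}. If $v=-h$, then $\nu^{a-1}$ does not occur in $\tau'$. So $i=0$ in \eqref{eq:eta}, and $\kappa\otimes\tau'\leq\jac(\pi)$. We have $\pi\leq\kappa\times\tau$, where the two factors have disjoint supports. The geometric lemma now gives $\tau'\simeq\tau$.

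\smallskip
\noindent\emph{Third case: some $\nu^c\in I$ occurs at most once in the support of $\tau$.}
By self-duality, the same holds for $\nu^{-c}$, and we may take $0\leq c<h$. Thus $\tau$ and $\tau'$ are thin with respect to $c$. We claim that they have the same core.

If $v=h$, then $\fm_+$ is supported in $O_+$ and $\fm_-$ in $O_-$. By \eqref{eq:both} and Lemma~\ref{lem:core}(iii), both cores are equal to $L(\fm_0)^\circ$.

If $v=-h$, then every letter $\nu^x$ with $x\in b-\Z_{\geq0}$ belongs to $O_-$. In particular, $\pi$ is thin. Applying Lemma~\ref{lem:core}(iii) to the two relations in \eqref{eq:eta} and to $\pi\leq\kappa\times\tau$, we get
\[
(\tau')^\circ\simeq\eta^\circ\simeq\pi^\circ\simeq\tau^\circ .
\]
This proves the claim. By Proposition~\ref{prop:core} for $\tau'$, the common core is Shalika. By the same proposition for $\tau$, the representation $\tau$ is Shalika.
\end{proof}

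\begin{proof}[Proof of Theorem~\ref{thm:A}(ii)]
Here $2s\in\Z$ and $0\leq j<p$. Put $l=p-j-1$ and $\xi=\nu^{1/3}$, and consider
\[
\tau=\xi^{\times l}\times(\xi^{-1})^{\times l}\times\one_{j+2}\times\one_j .
\]
This representation of $G_{2p}$ is irreducible by \ref{S1}. Lemma~\ref{lem:orbit}(i), with $\sigma=\xi^{\times l}$, gives $\Sh(\tau)\simeq\Sh(\one_{j+2}\times\one_j)$. This space is zero by Lemma~\ref{lem:orbit}(ii). It therefore suffices to prove that $\theta(\tau)$ is distinguished.

Say that a representation has \emph{type} $(p';x,y)$ if it is $(H_{p',\,p'+y-x},\chi_{-(x+y)/2})$-distinguished, where $y-x\in\Z$ may be negative. We want $\theta(\tau)$ to have type $(p;u,v)$. In this language, \ref{P2} says that if $\pi_1$ has type $(p_1;y,z)$ and $\pi_2$ has type $(p_2;x,y)$, then $\pi_1\times\pi_2$ has type $(p_1+p_2;x,z)$.

For $y-x\in\Z_{\geq0}$, write $\langle x,y\rangle=Z([x+\frac12,y-\frac12])$. This character has the types $(0;x,y)$ and $(y-x;-x,-y)$. The character $\one_{j+2}$ has type $(1;-h,h)$. The representation $\xi\times\xi^{-1}$ is Shalika by Lemma~\ref{lem:orbit}(i), so it has type $(1;x,x)$ for every $x$, by Proposition~\ref{prop:period}. Set
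\[
\pi_0=\begin{cases}\langle-h,h\rangle\times\one_{j+2}&\text{if }u=-h,\\[2pt]
\langle-h-1,h\rangle\times\langle u,h+1\rangle&\text{if }u<-h.\end{cases}
\]
In the first case, the factors have types $(j;h,-h)$ and $(1;-h,h)$. In the second, they have types $(j+1;h+1,-h)$ and $(0;u,h+1)$. In both cases $\pi_0$ has type $(j+1;u,-h)$. Consequently
\[
\pi=(\xi\times\xi^{-1})^{\times l}\times\langle-h,v\rangle\times\pi_0
\]
has type $(p;u,v)$. Any two of the segments defining the factors of $\pi$ are nested or lie on different cuspidal lines, so $\pi$ is irreducible. By \ref{S1}, all Langlands segments of $\pi$ and of $\theta(\tau)$ are singletons. These two representations have the same cuspidal support, so $\pi\simeq\theta(\tau)$.
\end{proof}

\begin{example}[The boundary $q=2p-1$]
For $s=0$ and $q=2p-1$, the construction above gives the $H_{p,2p-1}$-distinguished representation $\one_{p+1}\times\one_{p-1}\times\one_{p-1}$. It is the lift of $\one_{p+1}\times\one_{p-1}$, which is not Shalika.
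\end{example}

\begin{example}[The case $p=1$]\label{ex:p1}
First take $q=1$ and $s=0$. The only self-dual representation in $\Irr(G_2)$ that is not detached is then $\one_2$. A character of $G_2$ is never Shalika, and every finite-dimensional irreducible representation of $G_2$ is a character. So Proposition~\ref{prop:period} and Theorem~\ref{thm:B} show that the irreducible Shalika representations of $G_2$ are the infinite-dimensional $H_{1,1}$-distinguished ones.

Now let $n=q+1>2$ and $s=0$. The only self-dual $\tau\in\Irr(G_2)$ that is not detached is $\nu^{(n-1)/2}\times\nu^{(1-n)/2}$, and its lift is $\one_n$. For detached $\tau$ we have $\theta_0(\tau)\simeq\one_{n-2}\times\tau$. Hence Theorem~\ref{thm:A}(i) specializes to Theorem~\ref{thm:known}.

Finally, the critical values are $s=\pm\frac{n-2}{2}$. Suppose that $\theta_s(\tau)$ is distinguished and $\tau$ is not Shalika. By Theorem~\ref{thm:B}, $\tau$ is self-dual and not detached, and its standard module is reducible. This forces $\tau\simeq\one_2$. By Theorem~\ref{thm:A}(ii), $\theta_s(\one_2)$ is indeed distinguished at the critical values. Together with Theorem~\ref{thm:A}(i), this is the classification of \cite[Theorem A(iii)]{Sharma}.
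\end{example}

\begin{thebibliography}{99}

\bibitem{ALMSY} U.~K. Anandavardhanan, H.~Lu, N.~Matringe, V.~S\'echerre, and C.~Yang, \emph{The sign of linear periods}, with an appendix by M.~Suzuki and H.~Tamori, arXiv:2402.12106.

\bibitem{BLM} I.~Badulescu, E.~Lapid, and A.~M\'inguez, \emph{Une condition suffisante pour l'irr\'eductibilit\'e d'une induite parabolique de $\mathrm{GL}(m,D)$}, Ann. Inst. Fourier \textbf{63} (2013), 2239--2266.

\bibitem{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Induced representations of reductive $p$-adic groups. I}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{10} (1977), 441--472.

\bibitem{Chan} K.~Y. Chan, \emph{On the product functor on inner forms of the general linear group over a non-Archimedean local field}, Transform. Groups (2024).

\bibitem{CS} F.~Chen and B.~Sun, \emph{Uniqueness of twisted linear periods and twisted Shalika periods}, Sci. China Math. \textbf{63} (2020), 1--22.

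\bibitem{CH} Q.~Chen and J.~Huang, \emph{Classification of $\mathrm{GL}_1(D)\times\mathrm{GL}_{n-1}(D)$-distinguished representations}, arXiv:2611.19149.

\bibitem{CLLTZ} R.~Chen, Y.~Li, X.~Long, C.~Tang, and J.~Zou, \emph{Godement--Jacquet $L$-function and homological theta lifting}, arXiv:2507.07531.

\bibitem{DS} P.~Dagar and H.~Sharma, \emph{On representations of $\mathrm{GL}_n(D)$ admitting a generalized linear period}, arXiv:2609.34307.

\bibitem{DSV} P.~Dagar, H.~Sharma, and M.~K. Verma, \emph{On representations of $\mathrm{GL}_n$ distinguished by $\mathrm{GL}_1\times\mathrm{GL}_{n-1}$ over a quaternion division algebra}, arXiv:2606.06683.

\bibitem{FSX} Y.~Fang, B.~Sun, and H.~Xue, \emph{Godement--Jacquet $L$-functions and full theta lifts}, Math. Z. \textbf{289} (2018), 593--604.

\bibitem{Gan} W.~T. Gan, \emph{Periods and theta correspondence}, in Representations of reductive groups, Proc. Sympos. Pure Math. \textbf{101}, Amer. Math. Soc., 2019.

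\bibitem{GG} W.~T. Gan and R.~Gomez, \emph{A conjecture of Sakellaridis--Venkatesh on the unitary spectrum of spherical varieties}, in Symmetry: representation theory and its applications, Progr. Math. \textbf{257}, Birkh\"auser, 2014.

\bibitem{HV} C.~Harshitha and C.~G. Venketasubramanian, \emph{On a Bruhat decomposition related to the Shalika subgroup of $\mathrm{GL}(2n)$}, arXiv:2512.24368.

\bibitem{JR} H.~Jacquet and S.~Rallis, \emph{Uniqueness of linear periods}, Compositio Math. \textbf{102} (1996), 65--123.

\bibitem{Jan} C.~Jantzen, \emph{Jacquet modules of $p$-adic general linear groups}, Represent. Theory \textbf{11} (2007), 45--83.

\bibitem{KKKO} S.-J. Kang, M.~Kashiwara, M.~Kim, and S.-j. Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015), 377--396.

\bibitem{LM16} E.~Lapid and A.~M\'inguez, \emph{On parabolic induction on inner forms of the general linear group over a non-archimedean local field}, Selecta Math. \textbf{22} (2016), 2347--2400.

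\bibitem{LM18} E.~Lapid and A.~M\'inguez, \emph{Geometric conditions for $\square$-irreducibility of certain representations of the general linear group over a non-archimedean local field}, Adv. Math. \textbf{339} (2018), 113--190.

\bibitem{LLX} Y.~Li, H.~Lu, and J.~Xiao, \emph{Uniqueness of twisted linear periods}, arXiv:2610.26983.

\bibitem{Mat} N.~Matringe, \emph{Shalika periods and parabolic induction for $\mathrm{GL}(n)$ over a non archimedean local field}, arXiv:1510.06213.

\bibitem{Min08} A.~M\'inguez, \emph{Correspondance de Howe explicite: paires duales de type II}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 717--741.

\bibitem{Min09} A.~M\'inguez, \emph{Sur l'irr\'eductibilit\'e d'une induite parabolique}, J. Reine Angew. Math. \textbf{629} (2009), 107--131.

\bibitem{Pra} D.~Prasad, \emph{On the decomposition of a representation of $\mathrm{GL}(3)$ restricted to $\mathrm{GL}(2)$ over a $p$-adic field}, Duke Math. J. \textbf{69} (1993), 167--177.

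\bibitem{Sharma} H.~Sharma, \emph{On generalized linear periods for inner forms of $\mathrm{GL}_n$}, arXiv:2611.34177.

\bibitem{Tadic} M.~Tadi\'c, \emph{Induced representations of $\mathrm{GL}(n,A)$ for $p$-adic division algebras $A$}, J. Reine Angew. Math. \textbf{405} (1990), 48--77.

\bibitem{Ven} C.~G. Venketasubramanian, \emph{On representations of $\mathrm{GL}(n)$ distinguished by $\mathrm{GL}(n-1)$ over a $p$-adic field}, Israel J. Math. \textbf{194} (2013), 1--44.

\bibitem{Wal} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\bibitem{Wu} K.~Wu, \emph{On irreducibility and multiplicity one property for non-Archimedean type-II theta lifting}, arXiv:2609.39683.

\bibitem{Yang} C.~Yang, \emph{Linear periods for unitary representations}, arXiv:2007.11763.

\end{thebibliography}

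\end{document}
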